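\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\def\R{\mathbb R}
\def\Ric{\operatorname{Ric}}
\def\e{\varepsilon}
\def\cR{\mathcal R}
\def\cV{\mathcal V}
\numberwithin{equation}{section}

\begin{document}

\title[The weighted $p$-Laplacian without orthogonality]{Sharp lower bounds for the weighted $p$-Laplacian without the orthogonality condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P15, 35P30}
\keywords{Eigenvalue estimates, weighted $p$-Laplacian, Bakry-\'Emery manifolds, Poincar\'e inequality, Friedland-Hayman inequality}

\begin{abstract}
Li and Wang proved that the first nonzero eigenvalue of the weighted $p$-Laplacian on a compact manifold with $\Ric+\nabla^2f\ge\kappa g$ and diameter $D$ is at least the eigenvalue $\mu_p(\kappa,D)$ of a one-dimensional model. We prove two stronger inequalities with the same constant. For $1<p<\infty$, the first Dirichlet eigenvalues of any two disjoint open sets satisfy $\lambda_1^{1/p}+\lambda_2^{1/p}\ge2\mu_p^{1/p}$. For $1<p\le2$, every function satisfies $\int|\nabla u|^p\ge\mu_p(\int|u|^p-|\int u|^p)$ with respect to the normalized weighted measure. We also obtain the sharp forms of both inequalities when $u$ is measured in $L^q$, for every $q\ge1$ for which a positive constant exists. Consequences include the best constant in the mean-zero $L^p$ Poincar\'e inequality on convex domains for $1<p<2$, and a strengthening of the Friedland-Hayman inequality.
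\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $(M^n,g)$, $n\ge2$, be a compact connected Riemannian manifold of diameter $D$. We allow a smooth convex boundary; the interior of $M$ is then geodesically convex \cite{BGS}. Given $f\in C^\infty(M)$, let $m$ be the probability measure proportional to $e^{-f}d\mathrm{vol}$. Integrals and norms on $M$ refer to $m$, and $\bar u=\int u$. For $1<p<\infty$, the first nonzero eigenvalue of the weighted $p$-Laplacian
$$\Delta_{p,f}u=e^f\operatorname{div}(e^{-f}|\nabla u|^{p-2}\nabla u),$$
with the Neumann condition if $\partial M\ne\emptyset$, is
\begin{equation}\label{def}
\lambda_{p,f}=\inf\Big\{\frac{\int|\nabla u|^p}{\int|u|^p}:u\ne0,\ \int|u|^{p-2}u=0\Big\}
=\inf_{u\ne\mathrm{const}}\frac{\|\nabla u\|_p^p}{\min_c\|u-c\|_p^p}.
\end{equation}

For $p=2$, optimal lower bounds in terms of curvature and diameter are due to Payne and Weinberger \cite{PW}, Zhong and Yang \cite{ZY}, Kr\"oger \cite{Kr}, and Bakry and Qian \cite{BQ}. For general $p$, convex domains were treated in \cite{ENT,FNT}, and unweighted manifolds by Valtorta \cite{Va} and by Naber and Valtorta \cite{NV}. Cavalletti and Mondino \cite{CM} and Calderon \cite{Cal} studied the problem under curvature-dimension conditions by localization. On Bakry-\'Emery manifolds one has the following.

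\begin{theorem}[Li and Wang \cite{LW1,LW2}]\label{LW}
If $\Ric+\nabla^2f\ge\kappa g$, then $\lambda_{p,f}\ge\mu_p(\kappa,D)$, where $\mu_p(\kappa,D)$ is the first nonzero Neumann eigenvalue of the weighted $p$-Laplacian on $[-D/2,D/2]$ with weight $e^{-\kappa t^2/2}$.
\end{theorem}

This is the main theorem of \cite{LW1} when $p\le2$ or $\kappa\le0$. The remaining case was conjectured there and settled in \cite{LW2}. The constant cannot be increased. However, two classical inequalities suggest that it should also control quantities smaller than $\lambda_{p,f}$.

\begin{theorem}\label{classical}
{\rm(i) (Friedland and Hayman \cite{FH})} If two disjoint open subsets of $\mathbb S^n$ have first Dirichlet eigenvalues $\alpha_i(\alpha_i+n-1)$ with $\alpha_i\ge0$, then $\alpha_1+\alpha_2\ge2$.

{\rm(ii) (Acosta and Dur\'an \cite{AD})} On a convex Euclidean domain of diameter $D$, we have $\|u-\bar u\|_1\le\frac D2\|\nabla u\|_1$.
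\end{theorem}

In (i), the spectral gap of the sphere gives only $\max\{\alpha_1,\alpha_2\}\ge1$. In (ii), the best constant $c$ of \eqref{def} has been replaced by the mean at no cost. Our purpose is to strengthen Theorem \ref{LW} in both of these ways, and at the same time to allow different exponents for $u$ and $\nabla u$.

For $1\le q\le p$ define
\begin{equation}\label{model}
\Lambda_{p,q}(\kappa,D)=\inf\Big\{\frac{\|w'\|_p}{\|w\|_q}:w\in\operatorname{Lip}[0,D/2],\ w(0)=0,\ w\ne0\Big\},
\end{equation}
where the norms refer to the probability measure on $[0,D/2]$ proportional to $e^{-\kappa t^2/2}dt$. By \cite[Lemma 2.2]{LW1}, $\Lambda_{p,p}^p=\mu_p$. For a nonzero Lipschitz function $v\ge0$ on $M$, put
$$\cR(v)=m(\{v>0\})^{\frac1q-\frac1p}\,\frac{\|\nabla v\|_p}{\|v\|_q}.$$
This is the quotient of the two norms taken with respect to the normalized measure on $\{v>0\}$. When $q=p$, it is the $p$-th root of the Rayleigh quotient.

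\begin{theorem}\label{main}
Suppose that $\Ric+\nabla^2f\ge\kappa g$ with $\kappa\in\R$. Let $1<p<\infty$ and $1\le q\le p$, and let $u$ be a Lipschitz function on $M$.

{\rm(i)} If $u$ changes sign, then
\begin{equation}\label{two}
\cR(u_+)+\cR(u_-)\ge2\Lambda_{p,q}(\kappa,D).
\end{equation}

{\rm(ii)} If $q\le2$, then
\begin{equation}\label{ent}
\|\nabla u\|_p^q\ge\Lambda_{p,q}(\kappa,D)^q\Big(\int|u|^q-\Big|\int u\Big|^q\Big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
For $1<p<\infty$ and $1\le q\le p$, under the same curvature assumption,
$$\|\nabla u\|_p\ge\Lambda_{p,q}(\kappa,D)\min_c\|u-c\|_q\qquad\text{for all }u\in W^{1,p}(M).$$
\end{corollary}

The constants and the upper limits on $q$ are optimal. If $q>p$, none of the three inequalities holds with a positive constant depending only on $p,q,n,\kappa,D$. If $q>2$, then \eqref{ent} fails on every manifold. See Section \ref{sharp}.

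Let us describe the case $q=p$. Write $\lambda_p(\Omega)$ for the infimum of the Rayleigh quotient over Lipschitz functions vanishing outside an open set $\Omega$. Then \eqref{two} says that
\begin{equation}\label{sets}
\lambda_p(\Omega_1)^{1/p}+\lambda_p(\Omega_2)^{1/p}\ge2\mu_p(\kappa,D)^{1/p}\qquad\text{whenever }\Omega_1\cap\Omega_2=\emptyset.
\end{equation}
Theorem \ref{LW} is equivalent to the assertion that the larger of the two terms is at least $\mu_p^{1/p}$. It is recovered by applying \eqref{two} to an eigenfunction, for which both terms equal $\lambda_{p,f}^{1/p}$.

Applying \eqref{ent} to $u-\bar u$ gives
\begin{equation}\label{mean}
\int|\nabla u|^p\ge\mu_p(\kappa,D)\int|u-\bar u|^p,\qquad1<p\le2.
\end{equation}
By \eqref{def}, this also implies Theorem \ref{LW} for these $p$. It bounds a number strictly smaller than $\lambda_{p,f}$ whenever a first eigenfunction has nonzero mean. The proof applies without change to bounded convex domains in $\R^n$, where it yields the sharp inequality
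$$\|u-\bar u\|_p\le\frac{p\sin(\pi/p)}{2\pi(p-1)^{1/p}}\,D\,\|\nabla u\|_p,\qquad1<p\le2.$$
This covers the exponents between those of \cite{AD} and \cite{PW}. The results of \cite{ENT,FNT,Va} are sometimes quoted in this form, but they assume $\int|u|^{p-2}u=0$. The distinction matters, because \eqref{mean} is false for large $p$. For the mean-zero problem on an unweighted interval, see \cite{DGS}. An inequality of the form \eqref{ent}, with $q=p$ and another constant, was proved on the Hamming cube by Ivanisvili, Nazarov and Volberg \cite{INV}.

For $q<p$, non-sharp versions of Corollary \ref{cor} follow from \cite{BS,Mi}. To our knowledge, the sharp constant for general $q<p$ is new even for convex domains. Integrating \eqref{EL} below gives, with $p'=p/(p-1)$ and $B$ the Beta function,
$$\Lambda_{p,q}(0,D)=\frac{2}{qD}\,\frac{(1+q/p')^{1/q}}{(1+p'/q)^{1/p}}\,B\Big(\frac1q,\frac1{p'}\Big).$$

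Our argument strengthens the dimensional estimates of \cite{Va,NV} in the same way. Let $T_k$ solve $T_k'=k+T_k^2$ with $T_k(0)=0$.

\begin{theorem}\label{dim}
Let $n\le N<\infty$ and suppose that $\Ric+\nabla^2f-\frac{df\otimes df}{N-n}\ge(N-1)kg$. If $N=n$, this means that $f$ is constant and $\Ric\ge(n-1)kg$. Then Theorem \ref{main} and Corollary \ref{cor} hold with the weight in \eqref{model} replaced by $\exp(-(N-1)\int_0^tT_k)$.
\end{theorem}

For $\mathbb S^n$ and $p=q=2$, this gives $\sqrt{\lambda_2(\Omega_1)}+\sqrt{\lambda_2(\Omega_2)}\ge2\sqrt n$. Theorem \ref{classical}(i) follows, since $\alpha=\sqrt{\lambda+(n-1)^2/4}-(n-1)/2$ is an increasing convex function of $\sqrt\lambda$.

When $\kappa>0$ and the diameter is not prescribed, the mean can be used for all exponents. The next result is a sharp, mean-zero form of \cite[Theorem 1.5]{LW1}.

\begin{theorem}\label{gauss}
Suppose that $\Ric+\nabla^2f\ge\kappa g$ with $\kappa>0$. For $1<p<\infty$ and $1\le q\le p$, every Lipschitz function satisfies
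$$\|\nabla u\|_p\ge\Lambda_{p,q}(\kappa,\infty)\|u-\bar u\|_q,\qquad\Lambda_{p,q}(\kappa,\infty):=\lim_{D\to\infty}\Lambda_{p,q}(\kappa,D).$$
\end{theorem}

The paper is arranged as follows. In Section 2 we recall Klartag's localization theorem, which reduces the problems to an interval.

In Section 3 we prove \eqref{ent}. We use the modulus of continuity method of Andrews and Clutterbuck \cite{AC}, which was applied to $\Delta_{p,f}$ in \cite[Section 2]{LW1}. The point is that this method is unaffected by an additive constant in the equation. We then turn the resulting oscillation bound into an integral bound by shrinking the interval.

Section 4 studies the one-dimensional equation. When $q=p$, two solutions can be compared at points with equal Pr\"ufer angle, an idea of Naber and Valtorta \cite{NV} that also appears in \cite[Proposition 4.4]{LW1}. When $q<p$ the equation is not homogeneous, and the main work is to construct a substitute for this angle.

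In Section 5 we prove \eqref{two} and Corollary \ref{cor}. Section 6 contains the proof of Theorem \ref{gauss}, and Section 7 the examples.

\section{Reduction to Dimension One}

The curvature assumptions enter only through the following result, applied to the interior of $M$.

\begin{theorem}[Klartag {\cite[Theorem 1.2]{Kl}}]\label{needle}
Assume the curvature bound of Theorem \ref{main} or of Theorem \ref{dim}. Let $\varphi$ be integrable with $\int\varphi\,dm=0$. Then $m$ is a mixture of probability measures $\nu$ with $\int\varphi\,d\nu=0$. Each $\nu$ is either a point mass or has the form $e^{-F(s)}ds$ on an open minimizing geodesic parametrized by arclength, with $F$ smooth and, respectively,
$$F''\ge\kappa\qquad\text{or}\qquad F''\ge(N-1)k+\frac{(F')^2}{N-1}.$$
\end{theorem}

We call these measures needles. Put $\omega(t)=\kappa t$ in the first case and $\omega=(N-1)T_k$ in the second. When $k>0$ we have $D\le\pi/\sqrt k$ by the weighted Myers theorem. So in all cases $\omega$ is smooth and monotone on $[0,D/2)$, and $\omega(0)=0$.

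\begin{lemma}
On every needle,
\begin{equation}\label{tp}
F'(y)-F'(x)\ge2\omega\Big(\frac{y-x}2\Big)\qquad\text{for }x\le y.
\end{equation}
\end{lemma}

\begin{proof}
The first case is clear. In the second, fix $s$ and let $z(t)=\frac{F'(s+t)-F'(s-t)}{2(N-1)}$. Then $z(0)=0$ and $z'\ge k+z^2$, so $z\ge T_k$.
\end{proof}

We prove Theorems \ref{main} and \ref{dim} together, using only \eqref{tp}. Throughout,
$$\rho(t)=\exp\Big(-\int_0^t\omega\Big),\qquad\delta=\frac1q-\frac1p\ge0.$$
Let $\Lambda(T)$ be the infimum \eqref{model} for the normalized weight $\rho$ on $[0,T]$. The constant in the theorems is $\Lambda(D/2)$.

Replacing $w$ by $\int_0^t|w'|$ shows that nondecreasing functions suffice in \eqref{model}. Extending such a function by a constant does not decrease its normalized $L^q$ norm and does not increase the normalized $L^p$ norm of its derivative. Hence $\Lambda(T)$ is nonincreasing in $T$.

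\section{The case $1\le q\le2$}

\begin{prop}\label{1dent}
Let $q\le\min\{p,2\}$. Let $\nu$ be a probability measure on a compact interval $J$ of length $2T_0<D$, with smooth density $e^{-F}$ satisfying \eqref{tp}. Then every Lipschitz function $u$ on $J$ satisfies
$$\int|u|^qd\nu-\Big|\int u\,d\nu\Big|^q\le\Lambda(T_0)^{-q}\|u'\|_{L^p(\nu)}^q.$$
\end{prop}

Functions with $w(0)=0$ and $\|w'\|_p\le1$ are uniformly bounded, so $\Lambda(T_0)$ is continuous in $q$. We may therefore assume that $1<q\le2$ and $q<p$.

For $0<T<D/2$, with norms taken for the normalized weight $\rho$ on $[0,T]$, scaling gives
\begin{equation}\label{V0}
V_0(T):=\max_{w(0)=0}\Big(\frac{\|w\|_q^q}q-\frac{\|w'\|_p^p}p\Big)=\delta\Lambda(T)^{-1/\delta}.
\end{equation}
A nonnegative maximizer $w_T$ satisfies
\begin{equation}\label{wT}
\rho\,(w_T')^{p-1}=\int_t^Tw_T^{q-1}\rho,
\end{equation}
so $w_T'>0$ on $[0,T)$. It is unique. Indeed, if $w$ and $\tilde w$ are two such maximizers and $C$ is the least constant with $w\le C\tilde w$, then \eqref{wT} gives $w\le C^{(q-1)/(p-1)}\tilde w$, whence $C\le1$. By compactness, $w_T$ depends continuously on $T$.

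Fix $c_0\in\R$ and put $\Psi(z)=(|c_0+z|^q-|c_0|^q)/q$. Since $|z|^{q-2}$ is even and nonincreasing in $|z|$, its integral over an interval of given length is largest when the interval is centered at $0$. Thus
\begin{equation}\label{holder}
\Psi'(z_2)-\Psi'(z_1)\le2\Big(\frac{z_2-z_1}2\Big)^{q-1}\qquad\text{for }z_1\le z_2.
\end{equation}
For $I=[a,b]\subset J$, let $\nu_I=\rho_I\,ds$ be the normalized restriction of $\nu$, and set
$$V(I)=\max\Big\{\int\Big(\Psi(v)-\frac{|v'|^p}p\Big)d\nu_I:v\in W^{1,p}(I),\ \int v\,d\nu_I=0\Big\}\ge0.$$
Since $q<p$, the maximum is attained. It is continuous in $I$ and tends to $0$ with $|I|$. A maximizer $v$ satisfies $|v'|^{p-2}v'\in C^1(I)$ and
\begin{equation}\label{ELv}
(|v'|^{p-2}v')'-F'|v'|^{p-2}v'=\beta-\Psi'(v),\qquad v'(a)=v'(b)=0,
\end{equation}
where $\beta=\int\Psi'(v)\,d\nu_I$.

\begin{lemma}\label{osc}
If $b-a=2T$, then $|v(b)-v(a)|\le2w_T(T)$.
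\end{lemma}

\begin{proof}
Condition \eqref{tp} is invariant under reflection, so we may assume $v(b)>v(a)$. Take $T<T_1<D/2$ and $w=w_{T_1}$, so that $w'>0$ on $[0,T]$. Let
$$c_*=\sup_{x<y}\frac{v(y)-v(x)}{2w((y-x)/2)}\in(0,\infty).$$
For $0<c<c_*$, the function $v(y)-v(x)-2cw((y-x)/2)$ has a positive maximum over $\{x\le y\}$, attained at some $x<y$. Neither point is an endpoint of $I$, because $v'(a)=v'(b)=0$ and $w'>0$. Evaluating $w$ at $(y-x)/2$, we obtain
$$v'(x)=v'(y)=cw'>0,\qquad v''(y)-v''(x)\le2cw''.$$
Here $v$ is $C^2$ near $x$ and $y$, since $v'\ne0$ there. Multiply the inequality by $(p-1)(cw')^{p-2}$ and use \eqref{ELv}, \eqref{wT} and \eqref{tp}. The constant $\beta$ cancels, and with \eqref{holder} we get
$$2c^{p-1}w^{q-1}\le\Psi'(v(y))-\Psi'(v(x))\le2(c_*w)^{q-1}.$$
Letting $c\to c_*$ gives $c_*\le1$. Now let $T_1\to T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{1dent}]
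For $0<T\le T_0$ put
$$\cV(T)=\max\{V(I):I\subset J,\ |I|\le2T\},\qquad\bar\rho(T)=\frac{\rho(T)}{\int_0^T\rho},$$
$$\psi(T)=\bar\rho(T)\Big(\frac{w_T(T)^q}q-V_0(T)\Big)\ge0.$$
These functions are continuous, and $\cV(0+)=V_0(0+)=0$. Extending $w_T$ by a constant shows that the lower right derivative of $V_0$ is at least $\psi$. We claim that
\begin{equation}\label{dini}
\limsup_{\e\downarrow0}\frac{\cV(T)-\cV(T-\e)}\e\le\psi(T)\qquad\text{whenever }\cV(T)>V_0(T).
\end{equation}

This is trivial if $\cV(T')=\cV(T)$ for some $T'<T$, so assume otherwise. Choose $I=[a,b]$ and $v$ attaining $V:=\cV(T)$. Then $b-a=2T$. The function $x\mapsto\int_a^xv\,d\nu$ has no zero in $(a,b)$, since a zero would give $V\le\max\{V([a,x]),V([x,b])\}$. Hence $v(a)v(b)\le0$. Denote these two values by $-A\le0\le B$.

Remove a segment of length $2\e$ at one endpoint $e\in\{a,b\}$. On the remaining interval, $v$ has mean $-2\e\rho_I(e)v(e)+o(\e)$. Subtract this mean and use the result as a test function. With $G(z)=\Psi(z)-\beta z$, we find
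\begin{equation}\label{shrink}
\cV(T-\e)\ge V-2\e\rho_I(e)\big(G(v(e))-V\big)+o(\e).
\end{equation}
If $G(v(e))\le V$ at either endpoint, then \eqref{dini} follows. Otherwise both of the numbers
$$G(B)=B\int_0^1(\Psi'(\theta B)-\beta)\,d\theta,\qquad G(-A)=A\int_0^1(\beta-\Psi'(-\theta A))\,d\theta$$
are positive. By the arithmetic-geometric mean inequality, \eqref{holder} and Lemma \ref{osc},
$$\sqrt{G(B)G(-A)}\le\frac{\sqrt{AB}}2\int_0^1\big(\Psi'(\theta B)-\Psi'(-\theta A)\big)d\theta\le\frac1q\Big(\frac{A+B}2\Big)^q\le\frac{w_T(T)^q}q.$$
Next let $s$ be the midpoint of $I$. By \eqref{tp}, $\sqrt{\rho_I(s+t)\rho_I(s-t)}/\rho(t)$ is nonincreasing in $t$. Therefore
$$1\ge2\int_0^T\sqrt{\rho_I(s+t)\rho_I(s-t)}\,dt\ge\frac{2\sqrt{\rho_I(a)\rho_I(b)}}{\bar\rho(T)}.$$
Since $\sqrt{(x-V)(y-V)}\le\sqrt{xy}-V$ for $x,y\ge V\ge0$, these two estimates give
$$\min_e\,2\rho_I(e)\big(G(v(e))-V\big)\le\bar\rho(T)\Big(\frac{w_T(T)^q}q-V\Big)\le\psi(T).$$
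Together with \eqref{shrink}, this proves \eqref{dini}.

Thus $\cV-V_0$ is nonincreasing on each interval where it is positive. As it is continuous and vanishes at $0$, we conclude that $V(J)\le V_0(T_0)$. Taking $c_0=\int u\,d\nu$ and $v=u-c_0$, we obtain
$$\frac1q\Big(\int|u|^qd\nu-\Big|\int u\,d\nu\Big|^q\Big)-\frac1p\int|u'|^pd\nu\le\delta\Lambda(T_0)^{-1/\delta}$$
for every $u$. Replace $u$ by $tu$ and maximize over $t>0$.
\end{proof}

\begin{proof}[Proof of \eqref{ent}]
Apply Theorem \ref{needle} to $u-\bar u$, so that $u$ has mean $\bar u$ on each needle $\nu$. Exhausting a needle by compact intervals, Proposition \ref{1dent} gives
$$\int|u|^qd\nu-|\bar u|^q\le\Lambda(D/2)^{-q}\Big(\int|\nabla u|^pd\nu\Big)^{q/p}.$$
For a point mass the left side is zero. Average over the needles and use Jensen's inequality, which applies because $q\le p$.
\end{proof}

\section{The One-dimensional equation}

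We return to the full range $1\le q\le p$. For $v,\eta\ge0$ put
$$\Phi(v)=\frac{v^q}q-\delta,\qquad L(v,\eta)=\Phi(v)-\frac{\eta^p}p.$$
By Young's inequality, $x^p/p+\delta\ge x^q/q$ for $x\ge0$. Hence on any probability space
\begin{equation}\label{young}
\int L(v,\eta)\le\frac1q\big(\|v\|_q^q-\|\eta\|_p^q\big).
\end{equation}

Consider first an arbitrary smooth positive weight $\varrho$ on $[0,\ell]$, and let $\Lambda$ be the corresponding infimum \eqref{model}. It is attained by a nondecreasing function $w$, which we normalize by $\|w\|_q=1$. Set
$$\eta=\frac{w'}\Lambda,\qquad Y(t)=\int_t^\ell w^{q-1}\varrho,\qquad Z(t)=\int_t^\ell L(w,\eta)\varrho.$$
The Euler-Lagrange equation is
\begin{equation}\label{EL}
\varrho\,\eta^{p-1}=\Lambda Y.
\end{equation}
So $w\in C^1[0,\ell]$, $w'>0$ on $[0,\ell)$, $w'(\ell)=0$ and $Yw'=\varrho\eta^p$. Integration by parts gives
\begin{equation}\label{Z}
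Z(t)=\delta\int_t^\ell(w^q-1)\varrho+\frac{wY}p\ge\frac{wY}p.
\end{equation}
The inequality holds because $w^q-1$ is increasing and has mean zero. In particular $Z(0)=Z(\ell)=0$, and $Z>0$ on $(0,\ell)$.

For the rest of this section, fix $T<D/2$, and let $\Lambda=\Lambda(T)$ and $w,\eta,Y,Z$ refer to the model weight $\rho$ on $[0,T]$. Define
$$H=\Phi(w)+\frac{\eta^p}{p'}=L(w,\eta)+\eta^p,\qquad E=\rho H-\omega Z.$$

\begin{lemma}\label{Epos}
We have $E>0$ on $[0,T]$.
\end{lemma}

\begin{proof}
Equation \eqref{EL} gives $H'=\omega\eta^p$. Hence $(\rho H)'=\omega Z'$ and $E'=-\omega'Z$. Since $w(T)>1$, we have $H(T)=\Phi(w(T))>0$. If $\omega$ is nondecreasing, then $E\ge E(T)>0$. Otherwise $\omega\le0$, and $E\ge\rho H\ge\rho H(T)>0$.
\end{proof}

Define a continuous function $h:(0,\infty)\to(0,\infty)$ by
$$\frac{h'}h(w(t))=\frac{Y(t)}{Z(t)}\quad(0<t<T),\qquad h=\Phi\ \text{ on }[w(T),\infty).$$
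Since $Y/Z\to(\Phi'/\Phi)(w(T))$ as $t\to T$, the function $h$ is $C^1$, and $h'>0$. Put
$$\xi=\frac{\Lambda Z}{\rho\,h(w)}.$$
When $q=p$, we have $h(v)=v^p/p$, and $\xi$ is a multiple of the usual Riccati variable $(w'/w)^{p-1}$. In general,
\begin{equation}\label{xi}
\xi\,h'(w)=\eta^{p-1},\qquad(\log\xi)'=-\frac EZ.
\end{equation}
By Lemma \ref{Epos} and the bound $Z\le Ct$, the function $\xi$ decreases strictly from $+\infty$ to $0$ on $(0,T]$. As $Z\le Cw$, it also follows that
\begin{equation}\label{hzero}
v/h(v)\to\infty\qquad\text{as }v\to0.
\end{equation}

The next inequality makes up for the lack of homogeneity. Its right side depends only on the value of $\xi$.

\begin{prop}\label{cal}
For $0<t<T$, $v>0$ and $\zeta\ge0$,
$$\frac{L(v,\zeta)+\xi(t)h'(v)\zeta}{h(v)}\le\frac{H(t)}{h(w(t))}.$$
In particular $H(t)>0$.
\end{prop}

\begin{proof}
The maximum of the left side over $\zeta$ is $P(v)+\xi(t)^{p'}Q(v)$, where
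$$P=\frac\Phi h,\qquad Q=\frac{(h')^{p'}}{p'h}.$$
By \eqref{xi}, $P(w)+\xi^{p'}Q(w)=H/h(w)$. So we must show that $P+\xi(t)^{p'}Q$ is largest at $v=w(t)$.

Differentiating the last identity in $t$ gives
\begin{equation}\label{foc}
\big(P'(w)+\xi^{p'}Q'(w)\big)w'=\frac{\eta^p}{h(w)}\Big(\omega-\frac{\rho H}Z+\frac EZ\Big)=0.
\end{equation}
Moreover, $P'(w)$ has the sign of $Z-Y\Phi(w)/\Phi'(w)$. The function $\chi(v)=v-v^{1-q}$ is increasing, and \eqref{Z} gives
$$Z(t)-Y(t)\frac{\Phi}{\Phi'}(w(t))=\delta\int_t^T\big(\chi(w(s))-\chi(w(t))\big)w(s)^{q-1}\rho(s)\,ds\ge0.$$
Thus $P'\ge0$ on $(0,w(T))$, and $Q'\le0$ there by \eqref{foc}. At $v=w(s)$ we have
$$P'(v)+\xi(t)^{p'}Q'(v)=\big(\xi(t)^{p'}-\xi(s)^{p'}\big)Q'(v).$$
Since $\xi$ is decreasing, this is nonnegative for $s<t$ and nonpositive for $s>t$. Finally, for $v>w(T)$ we have $P=1$ and
$$(\log Q)'=\frac{p'(q-1)}v-\frac{\Phi'}\Phi\le\frac{p'(q-1)-q}v\le0,$$
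because $q\le p$. This proves the inequality. Taking $v=w(T)$ and $\zeta=0$ gives $H(t)>0$.
\end{proof}

\begin{prop}\label{pair}
Let $y_2<x_2\le x_1<y_1$ with $y_1-y_2=2T$, and let $F$ be smooth and satisfy \eqref{tp} on $[y_2,y_1]$. For $i=1,2$, let $\Lambda_i$ be the infimum of $\|v'\|_p/\|v\|_q$ over functions with $v(x_i)=0$ on the interval between $x_i$ and $y_i$, with normalized weight $e^{-F}$. Then $\Lambda_1+\Lambda_2\ge2\Lambda(T)$.
\end{prop}

\begin{proof}
Parametrize each interval by the distance $s\in[0,\ell_i]$ from $x_i$, and call its weight $\varrho_i$. The functions $b_i=-(\log\varrho_i)'$ are
$$b_1(s)=F'(x_1+s),\qquad b_2(s)=-F'(x_2-s).$$
Let $w_i,\eta_i,Z_i$ be the objects associated with $\varrho_i$. Using the function $h$ of the model, put
$$\xi_i=\frac{\Lambda_iZ_i}{\varrho_i\,h(w_i)}.$$
By \eqref{Z} and \eqref{hzero}, $\xi_i$ is positive on $(0,\ell_i)$, tends to $+\infty$ at $0$, and vanishes at $\ell_i$. So $\sigma_i=\xi^{-1}\circ\xi_i$ is continuous on $[0,\ell_i]$ and $C^1$ in the interior, with $\sigma_i(0)=0$ and $\sigma_i(\ell_i)=T$. Proposition \ref{cal} gives
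$$\xi_i'=b_i\xi_i-\Lambda_i\frac{L(w_i,\eta_i)+\xi_ih'(w_i)\eta_i}{h(w_i)}\ge\xi_i\Big(b_i-\frac{\Lambda_i}\Lambda\,\frac{\rho H}Z(\sigma_i)\Big).$$
Let $K=Z/E$. This function is bounded and nonnegative, and $1+K\omega=\rho H/E>0$ on $(0,T)$. By \eqref{xi}, the last inequality reads
\begin{equation}\label{sigma}
\sigma_i'\le\frac{\Lambda_i}\Lambda(1+K\omega)(\sigma_i)-K(\sigma_i)\,b_i.
\end{equation}

For $0\le t\le T$, let $s_i(t)$ be the first point at which $\sigma_i=t$, and put
$$d(t)=\tfrac12\big(x_1+s_1(t)-x_2+s_2(t)\big)\in[0,T].$$
The functions $s_i$ are increasing. At almost every $t$ they are differentiable and $\sigma_i'(s_i)s_i'=1$, so that $s_i'\ge2-\sigma_i'(s_i)$. By \eqref{tp}, $b_1(s_1)+b_2(s_2)\ge2\omega(d)$. With $\theta=(\Lambda_1+\Lambda_2)/(2\Lambda)$, averaging \eqref{sigma} therefore gives
$$(d-t)'\ge(1-\theta)\big(1+K(t)\omega(t)\big)+K(t)\big(\omega(d)-\omega(t)\big).$$
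This also holds in the sense of measures, because $d$ is increasing. The last term equals $c(t)(d-t)$ with $c$ bounded. Multiply by $\exp(-\int_0^tc)$ and integrate, using $d(0)\ge0$. If $\theta<1$, we obtain $d(T)>T$, which is impossible.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{dim}}

Inequality \eqref{ent} was proved in Section 3. It remains to prove \eqref{two} and Corollary \ref{cor}.

\begin{proof}[Proof of \eqref{two}]
Let $u_1,u_2$ be positive multiples of $u_+,u_-$, chosen so that $u_i^q$ has average $1$ over $\{u_i>0\}$. Take $a_i>\cR(u_i)$ and put
$$\varphi_i=L\big(u_i,|\nabla u_i|/a_i\big)\mathbf 1_{\{u_i>0\}}.$$
Then
$$\int\varphi_i\,dm=\frac{m(\{u_i>0\})}p\Big(1-\frac{\cR(u_i)^p}{a_i^p}\Big)>0.$$
Apply Theorem \ref{needle} to $\varphi_1/\int\varphi_1-\varphi_2/\int\varphi_2$. On a set of needles of positive measure we have $\int\varphi_1d\nu>0$, and hence also $\int\varphi_2\,d\nu>0$. None of these is a point mass, since $\varphi_1\varphi_2=0$. Choose one along which $|u_i'|\le|\nabla u_i|$ almost everywhere, and restrict it to a compact subinterval $J$ on which both integrals remain positive.

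For each $i$, some component $I_i$ of $J\cap\{u_i>0\}$ satisfies $\int_{I_i}\varphi_i\,d\nu>0$. By \eqref{young}, $\|u_i'\|_p<a_i\|u_i\|_q$ for the normalized measure on $I_i$. The intervals $I_1,I_2$ are disjoint, and $u_i$ vanishes at the endpoint of $I_i$ that faces the other interval. Let $2T<D$ be the length of their convex hull. Proposition \ref{pair} gives
$$a_1+a_2>2\Lambda(T)\ge2\Lambda(D/2).$$
Now let $a_i\to\cR(u_i)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Write $\Lambda=\Lambda(D/2)$. By density and scaling, we may assume that $u$ is a Morse function with $\|\nabla u\|_p=\Lambda$. Its level sets have measure zero, so the functions
$$G_\pm(c)=\int_{\{\pm(u-c)>0\}}L\big(|u-c|,|\nabla u|/\Lambda\big)\,dm$$
are continuous on $[\min u,\max u]$. Also $G_+(\max u)=G_-(\min u)=0$. For each interior $c$, \eqref{two} and \eqref{young} show that $G_+(c)\le0$ or $G_-(c)\le0$. The nonempty closed sets $\{G_+\le0\}$ and $\{G_-\le0\}$ thus cover the interval, and so they have a common point $c$. Adding the two inequalities gives $\|u-c\|_q^q/q\le1/p+\delta=1/q$.
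\end{proof}

\section{A lower bound when $q\ge2$ and $\kappa>0$}

For $q\le2$, Theorem \ref{gauss} follows from \eqref{ent}. For $q>2$ we symmetrize the derivative, by a concavity argument in the spirit of D\'iaz and Sa\'a \cite{DS}.

Let $\gamma$ be the centered Gaussian measure on $\R$ with variance $1/\kappa$, and let $\chi_s=\mathbf 1_{(s,\infty)}-\gamma((s,\infty))$. For a bounded function $z$, put $v_z=\int z(s)\chi_s\,ds$. This is the function with derivative $z$ and $\gamma$-mean zero.

\begin{lemma}\label{concave}
Let $q>2$, let $z_0,z_1$ be bounded above and below by positive constants, and put $z_\theta=((1-\theta)z_0^q+\theta z_1^q)^{1/q}$. Then $S(\theta)=\int|v_{z_\theta}|^qd\gamma$ is concave on $[0,1]$.
\end{lemma}

\begin{proof}
Write $z=z_\theta$, $v=v_z$ and $\partial_\theta z=\zeta z$. Then $\partial_\theta^2z=-(q-1)\zeta^2z$, and differentiating twice gives
$$S''=-\frac{q(q-1)}2\iint\Gamma(s,t)z(s)z(t)\big(\zeta(s)-\zeta(t)\big)^2ds\,dt,$$
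where $\Gamma(s,t)=\int|v|^{q-2}\chi_s\chi_t\,d\gamma$. It suffices to show that $\Gamma\ge0$.

Points $s<t$ divide $\R$ into three intervals. From left to right, let $m_j$ be their measures and $W_j$ the averages of $|v|^{q-2}$ over them. Then
$$\Gamma(s,t)=m_1m_3\big((1-m_1)W_1-m_2W_2+(1-m_3)W_3\big)\ge m_1m_2m_3(W_1-W_2+W_3).$$
Since $v$ is increasing, the maximum of $|v|$ on $[s,t]$ is either $v(t)$ or $-v(s)$. In the first case $W_2\le W_3$, and in the second $W_2\le W_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}]
Let $q>2$. As at the end of Section 3, it suffices to prove the inequality on a needle. By Caffarelli's contraction theorem \cite{Caf}, a probability measure $e^{-F}ds$ on an interval with $F''\ge\kappa$ is the image of $\gamma$ under a $1$-Lipschitz map. So it suffices to treat a Lipschitz function $v$ on $(\R,\gamma)$ with mean zero. By Ehrhard's inequality \cite{Eh}, the nondecreasing rearrangement of $v$ with respect to $\gamma$ does not increase $\|v'\|_p$ or the Lipschitz constant. After adding $\e s$, we may therefore assume that $z_0=v'$ is bounded above and below by positive constants.

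Take $z_1(s)=z_0(-s)$ in Lemma \ref{concave}. Then $S(0)=S(1)$, so $S(1/2)\ge S(0)$. The function $z_{1/2}$ is even, so $v_{z_{1/2}}$ is odd. Apply \eqref{model} to it and let $D\to\infty$. This gives
$$\Lambda_{p,q}(\kappa,\infty)\|v\|_q\le\Lambda_{p,q}(\kappa,\infty)\|v_{z_{1/2}}\|_q\le\|z_{1/2}\|_p\le\|v'\|_p.$$
The last step uses $z_{1/2}^p\le(z_0^p+z_1^p)/2$, which holds because $q\le p$.
\end{proof}

\section{Sharpness}\label{sharp}

Let $J_a$ be the interval $[-D/2,D/2]$ with normalized weight $e^{-\kappa s^2/2-as}$. For $n\ge3$, its product with a small round $\mathbb S^{n-1}$ satisfies $\Ric+\nabla^2f\ge\kappa g$, has totally geodesic boundary, and has diameter as close to $D$ as we wish. It is therefore enough to give examples on $J_a$.

\subsection*{The constants}
On $J_0$, the odd extension of a minimizer in \eqref{model} gives equality in \eqref{two}, \eqref{ent} and Corollary \ref{cor}. Letting $D\to\infty$ shows that Theorem \ref{gauss} is sharp. The same test function works on thin boxes in $\R^n$ when $\kappa=0$. It also works on the closed manifolds of Andrews and Ni \cite{AN} (see \cite[Section 6]{LW2}), which collapse to $J_0$ and exist for $n\ge3$, and for $n=2$ if $\kappa\le0$.

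\subsection*{The exponents}
If $q>2$, take $u=1+\e v$ with $v$ nonconstant. The left side of \eqref{ent} has order $\e^q$ and the right side has order $\e^2$, so no positive constant is possible.

If $q>p$, take $u=(1-a(D/2-s))_+$ on $J_a$ and let $a\to\infty$. The support of $u$ has measure of order $e^{-aD}$, and
$$\|u'\|_p/\|u\|_q\le Ca\,e^{-aD(1/p-1/q)}\to0.$$
This rules out \eqref{ent} and Corollary \ref{cor} with any positive constant. For \eqref{two}, take two adjacent bumps of this width and of opposite signs. Add a very small sign-changing function supported in $[-D/2,-D/2+1/a]$, chosen so that $\{u>0\}$ and $\{u<0\}$ have measure bounded below. Then both terms tend to $0$.

\subsection*{The sum in \eqref{sets}}
The arithmetic mean cannot be replaced by the geometric mean. As $a\to\infty$, the left half of $J_a$ has $\lambda_p\le Ce^{-ca}$, as one sees by testing with a function equal to $1$ on $[-D/2,-D/4]$. The right half has $\lambda_p\le Ca^p$, by testing with the bump above.

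\subsection*{The mean-zero inequality for $p>2$}
Fix $\kappa$ and $D$, and take $u=s$ on $J_1$. As $p\to\infty$, $\|u-\bar u\|_p\to D/2+|\bar u|>D/2$. On the other hand, $\liminf\mu_p^{1/p}\ge2/D$ by H\"older's inequality in \eqref{model}. So \eqref{mean} is false for all large $p$. We do not determine the largest exponent for which it remains true; the stronger inequality \eqref{ent} ends exactly at $2$.

\end{document}
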